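\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\zp}{{{\mathbb Z}_p}}
\newcommand{\qp}{{{\mathbb Q}_p}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{Optimal Combinatorial Congruences and\\ the Image of the $\psi$-Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wan extended the congruences of Fleck and Weisman by enclosing the
images $\psi^a(\pi^{\pm n}\zp[[\pi]])$ of the cyclotomic
$\psi$-operator in monomial fractional ideals. We compute these images
exactly, with explicit generators and elementary divisors, for all
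$p$, $a$ and $n$. This classifies the congruences of Wan's two types
for arbitrary weight functions, with the best modulus in every case.
For instance, multiplying the terms of Wan's alternating sum by explicit
$p$-adic units raises the exponent asymptotically by the factor
$(1+p^{-1})/(1-p^{-2a})$. We also improve his multinomial congruence
with its original weights, to an exponent that is optimal for $a=1$ and
within $\log_p n+2a$ of optimal in general.
\end{abstract}

\section{Combinatorial Congruences}

Fix a prime $p$ and positive integers $a$ and $n$. Put $q=p^a$ and
$v={\rm ord}_p$. By a \emph{weight} we mean any function $f:\Z\to\zp$.
For $r\in\Z$, consider the sums
\begin{align*}
C(r,f)&=\sum_{k\equiv r\,({\rm mod}\,q)}(-1)^{n-k}\binom nk
f\Big(\frac{k-r}{q}\Big),\\
S(r,f)&=\sum_{\substack{i_0+\cdots+i_{q-1}=n\\
i_1+2i_2+\cdots\equiv r\,({\rm mod}\,q)}}\binom{n}{i_0\cdots i_{q-1}}
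f\Big(\frac{i_1+2i_2+\cdots-r}{q}\Big).
\end{align*}
The best exponents in congruences valid for all $r$ are
$$\gamma(f)=\min_r v(C(r,f)),\qquad \sigma(f)=\min_r v(S(r,f)).$$
In this notation, the results of Wan \cite[Theorems 1.3 and 1.4]{Wa} read
\begin{align}
\gamma\Big(\binom xj\Big)&\ge\fl{\frac{n-p^{a-1}-jq}{p^{a-1}(p-1)}},
\label{wan1}\\
\sigma\Big(\binom xj\Big)&\ge a(n-1-j)-\fl{\frac j{p-1}}.\label{wan2}
\end{align}
We shall determine all such congruences, for all weights. The simplest
new one has $q=p$.

\begin{theorem}\label{t1}
Let $0\le jp<n$ and $m=\fl{(n-1-j)/(p-1)}$. For all $r\in\Z$, the sum
$$\sum_{k\equiv r\,({\rm mod}\,p)}(-1)^{n-k}\binom nk\binom{(k-r)/p}{j}
\prod_{\substack{0<u<pm\\ p\nmid u}}\Big(1-\frac{k-r}{u}\Big)$$
is divisible in $\zp$ by $p^{\,m-j+v(m!/j!)}$. No weight congruent to
$\binom xj$ modulo $p$ gives a higher power of $p$ for all $r$.
\end{theorem}

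The product is congruent to $1$ modulo $p$, and the exponent in
(\ref{wan1}) is $m-j$. Thus the gain is $v(m!/j!)$.

For general $q$ the exponent comes from a recursion with $a$ steps.
Let $u_0<u_1<\cdots$ be the positive integers prime to $p$, and let
$$w(k)=\sum_{h\ge0}\fl{\frac{k}{(p-1)p^h}}.$$
Given integers $e$ and $j\ge0$, put $k_0=j$. For $t=1,\dots,a$ in turn,
let $k_t$ be the least non-negative integer such that
\begin{equation}\label{rec}
w(k_t)\ge e+v(j!)+\sum_{s=0}^{t-1}(t-s)k_s.
\end{equation}
Set
$$N(e,j)=k_0+\cdots+k_a,\qquad
U_{e,j}(x)=\prod_{t=1}^a\prod_{i=0}^{k_t-1}\Big(1-\frac{p^tx}{u_i}\Big).$$
Note that $U_{e,j}(x)\equiv1\pmod p$ for $x\in\Z$. As a function of $e$,
the number $N(e,j)$ is non-decreasing and unbounded, and it equals $j$
for $e\ll0$. For $0\le j<n$ we may therefore define
$$\delta_j=\max\{e\in\Z: N(e,j)<n\},$$
and then
$$e_j=\max(\delta_j,0),\qquad d_j=\max(-\delta_{n-1-j},0),$$
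$$f_j(x)=\binom xjU_{\delta_j,j}(x),\qquad
b_{j,i}=(-1)^{j-i}\binom ji\frac1{U_{\delta_j+1,j}(i)}.$$

\begin{theorem}\label{t2}
For all $c_0,\dots,c_{n-1}\in\zp$, we have
$$\gamma\Big(\sum_jc_jf_j\Big)=\min_j\,(v(c_j)+e_j).$$
Every weight $f$ with $\gamma(f)\ge e$ is congruent modulo $p^e$ to such
a combination of the $f_j$. The maximum of $\gamma(f)$ over all weights
$f\equiv\binom xj\pmod p$ is $e_j$, and $f_j$ attains it.
\end{theorem}

Behind this theorem is the equality of ideals
\begin{equation}\label{eq1}
\psi^a(\pi^n\zp[[\pi]])=\sum_{j=0}^{\fl{n/q}}p^{e_j}P_j\,\zp[[\pi]],
\qquad P_j=\sum_{i=0}^jb_{j,i}(1+\pi)^i.
\end{equation}
Wan's estimate \cite[Theorem 4.1]{Wa} is an inclusion of the same shape,
with $\pi^j$ in place of $P_j\equiv\pi^j\pmod p$ and with the exponents
(\ref{wan1}). For $jq\le n$, Proposition \ref{size} gives
\begin{equation}\label{asym}
\Big|e_j-\lambda\,\frac{n-jq}{p^{a-1}(p-1)}\Big|\le\log_pn+4,
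\qquad\lambda=\frac{1+p^{-1}}{1-q^{-2}}.
\end{equation}
So the true exponents exceed those of (\ref{wan1}) asymptotically by the
factor $\lambda$, which is $2$ when $q=2$.

The exact image of $\pi^{-n}\zp[[\pi]]$ involves the negative values of
the same sequence $\delta_j$. It yields the companion result.

\begin{theorem}\label{t3}
For $0\le j<n$, put
$$g_j(x)=\sum_{i=0}^{n-1-j}b_{n-1-j,i}\binom{x+i}{n-1}.$$
All assertions of Theorem \ref{t2} hold with $\sigma$, $g_j$, $d_j$ in
place of $\gamma$, $f_j$, $e_j$.
\end{theorem}

The bound (\ref{wan2}) can be improved even without changing the weight.

\begin{theorem}\label{t4}
Let $0\le j<n$ and $m=n-1-j$. If $mq<n$, then $\sigma(\binom xj)=0$.
Otherwise define $t\in\{1,\dots,a\}$ by $mp^{t-1}<n\le mp^t$, and put
\begin{align*}
B&=(a-t+1)m-\fl{\frac{n-1-mp^{t-1}}{p^{t-1}(p-1)}},\\
B^*&=\min\Big\{v\Big(\binom{m}{l_0\cdots l_a}\Big)+\sum_{s=0}^a(a-s)l_s\Big\},
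\end{align*}
where the minimum is over integers $l_s\ge0$ with $\sum l_s=m$ and
$\sum l_sp^s<n$. Then
$$B\le B^*\le\sigma\Big(\binom xj\Big)\le B+\fl{\log_pm}+2a.$$
Moreover $\sigma(\binom xj)=B^*$ if $a=1$ or $B^*\le B+p-2$. The last
condition holds whenever $m<p^{p-1}$.
\end{theorem}

The bound (\ref{wan2}) is the formula for $B$ with $t$ replaced by $1$,
and it is never larger than $B$. If $a\ge3$ and $n-1=mp^{a-1}$, for
example, then (\ref{wan2}) gives nothing, while the best exponent is $m$.
Outside the stated cases we do not obtain a closed formula for
$\sigma(\binom xj)$, and Example \ref{cancel} shows that it can exceed
$B^*$.

The case $j=0$ of (\ref{wan1}) goes back to Fleck for $a=1$ (see
\cite{Di}) and to Weisman \cite{We} in general. Sun \cite{Su} found
another polynomial extension. Sun and Davis \cite{SD} proved
$$\gamma\Big(\binom xj\Big)\ge v(\fl{n/p^{a-1}}!)-j-v(j!),$$
with a further term for individual $r$. Sun and Wan showed that
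(\ref{wan1}) is attained for $j=0$ and $n\ge p^{a-1}$ \cite{SW1}, and for
infinitely many $n$ when $j$ is fixed \cite{SW2}. Matsuno \cite{Ma}
recently gave Lubin--Tate analogues of (\ref{wan1}) and (\ref{wan2}),
which have the same exponents in the cyclotomic case. These results
bound the coefficients of $\psi^a$ one at a time. By Proposition
\ref{single}, no bound of that kind can produce the factor $\lambda$.

Our main tool is Lagrange interpolation at nodes modelled on Bhargava's
$p$-orderings \cite{Bh}. The link between Fleck's congruence and
polynomial approximation modulo $p^e$ was used by Wilson \cite{Wi} and
Grynkiewicz \cite{Gr}, who pass from the congruence to the polynomial.
We go in the opposite direction.

\section{The operator $\psi$}

We keep the setting of \cite{Wa}. Thus $A^+=\zp[[\pi]]$, the ring $A$ is
the $p$-adic completion of $A^+[1/\pi]$, and $\varphi$ is the
endomorphism with $\varphi(1+\pi)=(1+\pi)^p$. Write
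$$z=1+\pi,\qquad Y=\varphi^a(\pi)=z^q-1,\qquad \Phi=Y/\pi.$$
Each $G\in A$ is uniquely a sum $\sum_{i=0}^{q-1}z^i\varphi^a(G^{(i)})$,
and $\psi^a(G)=G^{(0)}$. The operator $\psi^a$ preserves $A^+$ and
satisfies
\begin{equation}\label{rule}
\psi^a(\varphi^a(H)G)=H\psi^a(G),\qquad
\psi^a(z^k)=\begin{cases}z^{k/q},&q\mid k,\\0,&q\nmid k.\end{cases}
\end{equation}
In particular $\psi^a(\pi^{-n}A^+)=\pi^{-n}\psi^a(\Phi^nA^+)$. To treat
both signs together, in this section we let $F$ be either $\pi^n$ or
$\Phi^n$, and we put
$$I=\psi^a(FA^+).$$
By (\ref{rule}), this is an ideal of $A^+$ containing $\psi^a(Y^n)=\pi^n$.

Pair Laurent polynomials in $z$ with weights by
$\langle z^x,f\rangle=f(x)$. Expanding $F$ in powers of $z$, we see that
$\langle\psi^a(Fz^{-r}),f\rangle$ is $C(r,f)$ for $F=\pi^n$ and $S(r,f)$
for $F=\Phi^n$. Let $\nu$ stand for $\gamma$ in the first case and for
$\sigma$ in the second.

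Let $M$ be the module of polynomials $f\in\qp[x]$ of degree less than $n$
with $f(\Z)\subseteq\zp$. It has the basis $\binom xj$, $0\le j<n$. For
$f\in M$ the pairing extends to $A^+$ by
$$\Big\langle\sum_iG_i\pi^i,f\Big\rangle=\sum_{i<n}G_i\,\Delta^if(0),
\qquad\Delta f(x)=f(x+1)-f(x).$$
This makes $M$ the dual of $A^+/\pi^nA^+$, with $\binom xj$ dual to $\pi^j$.

\begin{lemma}\label{weights}
If $f\in M$, then $\nu(f)=\min_{G\in I}v(\langle G,f\rangle)$. Any weight
$f$ with $\nu(f)\ge e$ is congruent modulo $p^e$ to an element of $M$.
\end{lemma}

\begin{proof}
The polynomial $Y^n$ is distinguished, so the powers of $z$ span
$A^+/Y^nA^+$ over $\zp$. As $\psi^a(FY^nA^+)\subseteq\pi^nA^+$, the
elements $\psi^a(Fz^{-r})$ span $I/\pi^nA^+$. This proves the first
assertion.

For $x\in\Z$, the element $Y^nz^{qx}$ is a $\Z$-linear combination of the
$Fz^{-r}$. Hence, if $\nu(f)\ge e$,
$$\Delta^nf(x)=\langle\pi^nz^x,f\rangle
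=\langle\psi^a(Y^nz^{qx}),f\rangle\equiv0\pmod{p^e}.$$
This recurrence determines $f$ modulo $p^e$ from $f(0),\dots,f(n-1)$. So
$f$ is congruent to $\sum_{j<n}\Delta^jf(0)\binom xj$.
\end{proof}

To compute $I$, it is enough to find elements and congruences that match.

\begin{proposition}\label{match}
Suppose that for each $0\le j<n$ we have an integer $l_j\ge0$, a
polynomial $R_j\in\zp[\pi]$ of degree $j$ and a weight $h_j\in M$ with
$$R_j\equiv\pi^j,\quad h_j\equiv\binom xj\pmod p,\qquad
p^{l_j}R_j\in I,\qquad\nu(h_j)\ge l_j.$$
Let $J=\fl{(\deg F)/q}$. Then the $h_j$ form a basis of $M$, and:
\begin{enumerate}
\item[\rm(i)] $I=\sum_{j=0}^Jp^{l_j}R_jA^+$, and
$A^+/I\cong\bigoplus_{j<n}\Z/p^{l_j}\Z$ as groups;
\item[\rm(ii)] $\nu(\sum_jc_jh_j)=\min_j(v(c_j)+l_j)$ for all $c_j\in\zp$;
\item[\rm(iii)] $\nu(f)\le l_j$ for every weight $f\equiv\binom xj\pmod p$.
\end{enumerate}
\end{proposition}

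\begin{proof}
Reduction modulo $p$ shows that the $h_j$ form a basis of $M$ and that
$A^+=\pi^nA^+\oplus\bigoplus_j\zp R_j$. The map
$$I\longrightarrow\Z_p^n,\qquad
G\longmapsto\big(p^{-l_j}\langle G,h_j\rangle\big)_j$$
is well defined by Lemma \ref{weights}, and its kernel is $\pi^nA^+$. The
images of the $p^{l_i}R_i$ are the rows of the integral matrix
$(p^{l_i-l_j}\langle R_i,h_j\rangle)$, whose determinant is
$\det(\langle R_i,h_j\rangle)\equiv1\pmod p$. So they form a basis of
$\Z_p^n$. In particular the map is onto, which gives (ii). Also
\begin{equation}\label{dec}
I=\pi^nA^+\oplus\bigoplus_{j<n}\zp\,p^{l_j}R_j,
\end{equation}
which gives the structure of $A^+/I$.

Write $\deg F=qJ+i$ with $0\le i<q$, and note that $J<n$. Modulo $p$ we
have $F\equiv Y^J\pi^i$, so $\psi^a(F)\equiv(-1)^i\pi^J$. By (\ref{dec}),
this forces $l_J=0$. Thus $R_J\in I$. Weierstrass division by $R_J$
reduces any element of $I$ to a polynomial in $I$ of degree less than
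$J$. By (\ref{dec}), that polynomial is a combination of the $p^{l_j}R_j$
with $j<J$. This proves (i).

Finally let $f\equiv\binom xj\pmod p$ and $\nu(f)\ge e\ge1$. By Lemma
\ref{weights}, $f\equiv\sum_ic_ih_i\pmod{p^e}$ for some $c_i\in\zp$, and
$c_j$ must be a unit. Now (ii) gives $l_j\ge e$.
\end{proof}

\section{Interpolation estimates}

The first lemma is standard: $(u_i)$ is a $p$-ordering of the $p$-adic
units in the sense of \cite{Bh}.

\begin{lemma}\label{units}
If $y\in\Z$ is prime to $p$, then $\sum_{i<k}v(y-u_i)\ge w(k)$. If
$0\le l<k$, then $\sum_{i<k,\,i\ne l}v(u_l-u_i)\le w(k-1)$.
\end{lemma}

\begin{proof}
Let $h\ge0$ and $D=(p-1)p^h$. Modulo $p^{h+1}$, the sequence $(u_i)$ has
period $D$ and meets each unit class once per period. So the number of
differences divisible by $p^{h+1}$ is at least $\fl{k/D}$ in the first
sum, and it is $\fl{l/D}+\fl{(k-1-l)/D}\le\fl{(k-1)/D}$ in the second.
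Now sum over $h$.
\end{proof}

Let $\Omega=q^{-1}\Z\setminus\Z$. Each $\xi\in\Omega$ has the form
$y/p^t$ with $1\le t\le a$ and $y$ an integer prime to $p$. For such $\xi$,
\begin{equation}\label{val}
\begin{gathered}
v\Big(\binom\xi j\Big)=v\Big(\binom{\xi-1}j\Big)=-tj-v(j!),\\
v\Big(1-\frac{p^s\xi}{u_i}\Big)=
\begin{cases}s-t,&s<t,\\ v(y-u_i),&s=t,\\ 0,&s>t.\end{cases}
\end{gathered}
\end{equation}
The next two lemmas use the two halves of the inequality
$N(\delta_j,j)<n\le N(\delta_j+1,j)$.

\begin{lemma}\label{small}
We have $f_j\in M$, $f_j\equiv\binom xj\pmod p$, and
$v(f_j(\xi))\ge\delta_j$ for all $\xi\in\Omega$.
\end{lemma}

\begin{proof}
The degree of $f_j$ is $N(\delta_j,j)<n$, and $U_{\delta_j,j}\equiv1\pmod p$
on $\Z$. Let the $k_t$ be defined by (\ref{rec}) with $e=\delta_j$. For
$\xi=y/p^t$, Lemma \ref{units} and (\ref{val}) give
\[v(f_j(\xi))\ge w(k_t)-v(j!)-\sum_{s=0}^{t-1}(t-s)k_s\ge\delta_j.\qedhere\]
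\end{proof}

\begin{lemma}\label{lagrange}
For each $0\le j<n$ there are a finite set $Z\subset\Omega$ and rational
numbers $c_\xi$ $(\xi\in Z)$ with $v(c_\xi)\ge-\delta_j$ such that
$$\sum_{i=0}^jb_{j,i}\,g(i)=\sum_{\xi\in Z}c_\xi\,g(\xi)$$
for every $g\in\qp[x]$ of degree less than $n$.
\end{lemma}

\begin{proof}
Now let the $k_t$ be defined by (\ref{rec}) with $e=\delta_j+1$, and put
$U=U_{\delta_j+1,j}$. Let $Z$ be the set of roots $u_l/p^t$ of $U$, where
$1\le t\le a$ and $0\le l<k_t$. These roots are simple. The denominator of
$$\frac{j!\,g(x)}{x(x-1)\cdots(x-j)\,U(x)}$$
has degree $N(\delta_j+1,j)+1\ge\deg g+2$, so the residues of this
function add up to zero. The residue at $i\in\{0,\dots,j\}$ is
$b_{j,i}\,g(i)$. The residue at $\xi\in Z$ is $-c_\xi g(\xi)$, where
$$\frac1{c_\xi}=\binom{\xi-1}j\prod_{\xi'\in Z,\ \xi'\ne\xi}
\Big(1-\frac\xi{\xi'}\Big).$$
For $\xi=u_l/p^t$, Lemma \ref{units} and (\ref{val}) give
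$$v(1/c_\xi)\le w(k_t-1)-v(j!)-\sum_{s=0}^{t-1}(t-s)k_s.$$
By the minimality of $k_t$, the right side is less than $\delta_j+1$.
\end{proof}

We next find the size of $\delta_j$. This is needed only for comparison
with earlier bounds.

\begin{proposition}\label{size}
For $0\le j<n$, we have $|\delta_j-\delta_j^*|\le\log_pn+4$, where
$$\delta_j^*=\min_{1\le t\le a}\Big(\frac{p+1}{p-1}\cdot
\frac{n-jp^t}{p^t-p^{-t}}-(a-t)j\Big).$$
If $jq\le n$, the minimum is attained at $t=a$, and (\ref{asym}) holds.
\end{proposition}

\begin{proof}
Put $\kappa=(p-1)^2/p$. For real $e$, define $y_0=j$ and
$$E_t=e+\frac j{p-1}+\sum_{s<t}(t-s)y_s,\qquad
y_t=\kappa\max(E_t,0)\quad(t\ge1).$$
Let $T(e)=y_0+\cdots+y_a=E_{a+1}-E_a$.

We first compute $T$. For $0\le b\le a$, let $T_b$ be defined in the same
way, but with $y_t=0$ for $1\le t\le b$ and $y_t=\kappa E_t$ for $t>b$.
By induction on $t$, this change does not increase any $y_t$. Since the
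original sequence $E_t$ is non-decreasing, some choice of $b$ leaves
$y_1,\dots,y_a$ unchanged. Hence $T=\max_bT_b$, and $T=T_0$ for $e\ge0$.
In the recursion for $T_b$ we have $E_b=e+bj+j/(p-1)$, $E_{b+1}=E_b+j$, and
$$E_{t+1}+E_{t-1}=(2+\kappa)E_t=(p+p^{-1})E_t\qquad(t>b).$$
Therefore
$$E_{b+i}=\frac{jp^i}{p-1}+(e+bj)\frac{p^i+p^{1-i}}{p+1},$$
$$T_b(e)=jp^{a-b}+(e+bj)\frac{p-1}{p+1}(p^{a-b}-p^{b-a}).$$
As $T_a=j<n$, we have $T(e)<n$ if and only if $e<\delta_j^*$. If $jq\le n$,
the solution of $T_0(e)=n$ is non-negative. All $T_b$ are at most $n$
there, so this solution is $\delta_j^*$.

Now put $L=\log_pn+3$. We have $w(k)\le k/\kappa$ for all $k\ge0$. Summing
fractional parts gives, for real $0\le y\le n$,
$$w(\fl y)\ge\frac y\kappa-L,\qquad
\frac j{p-1}-L\le v(j!)\le\frac j{p-1}.$$
Let $e\in\Z$, and let $k_t$ be as in (\ref{rec}). By these inequalities and
induction on $t$, we have $k_t\ge y_t(e-L)$. In the same way, if
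$T(e+L)<n$, then $\fl{y_t(e+L)}$ satisfies the inequality (\ref{rec}), so
that $k_t\le y_t(e+L)$. The first fact gives $\delta_j-L<\delta_j^*$. The
second shows that every integer $e<\delta_j^*-L$ is at most $\delta_j$.
\end{proof}

\section{Exact estimates for $\psi^a$}

\begin{theorem}[Exact Estimate I]\label{exact1}
The equality (\ref{eq1}) holds, and
$$A^+/\psi^a(\pi^nA^+)\cong\bigoplus_{j=0}^{n-1}\Z/p^{e_j}\Z.$$
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{match} for $F=\pi^n$ and
$(l_j,R_j,h_j)=(e_j,P_j,f_j)$. The polynomial $P_j$ has degree $j$, and
$P_j\equiv(z-1)^j\pmod p$.

Since $\deg f_j<n$, we have
$$\sum_{k=0}^n(-1)^{n-k}\binom nkf_j\Big(\frac{k-r}q\Big)=0.$$
By Lemma \ref{small}, the terms with $k\not\equiv r\pmod q$ have order at
least $\delta_j$. The other terms add up to $C(r,f_j)\in\zp$. Hence
$\gamma(f_j)\ge e_j$.

With $Z$ and $c_\xi$ as in Lemma \ref{lagrange}, put
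$$G=p^{e_j}\Big(\sum_{i=0}^jb_{j,i}z^{qi}-\sum_{\xi\in Z}c_\xi z^{q\xi}\Big)
\in A^+.$$
That lemma, applied to $g(x)=\binom{qx}l$, says that the coefficient of
$\pi^l$ in $G$ is zero for $l<n$. So $G\in\pi^nA^+$. None of the integers
$q\xi$ is divisible by $q$, and therefore $\psi^a(G)=p^{e_j}P_j$.
\end{proof}

\begin{corollary}[Optimal Congruence I]
Theorems \ref{t1} and \ref{t2} hold.
\end{corollary}

\begin{proof}
The hypotheses of Proposition \ref{match} have just been checked, so
Theorem \ref{t2} follows from that proposition and Lemma \ref{weights}.
Now let $a=1$. Then $N(e,j)<n$ means that $w(n-1-j)\ge e+j+v(j!)$. With
$m$ as in Theorem \ref{t1}, we have $w(n-1-j)=m+v(m!)$. Thus
$$\delta_j=m-j+v(m!/j!),$$
which is non-negative for $jp<n$. For $e=\delta_j$ we get $k_1=(p-1)m$, so
the sum in Theorem \ref{t1} is $C(r,f_j)$.
\end{proof}

There is also a consequence for Wan's original sums.

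\begin{corollary}[Determinant Congruence]
For all integers $r_0,\dots,r_{n-1}$,
$$\det\Big(C\Big(r_i,\binom xj\Big)\Big)_{0\le i,j<n}\equiv0
\pmod{p^{e_0+\cdots+e_{n-1}}},$$
and the exponent is best possible.
\end{corollary}

\begin{proof}
The rows are the coefficient vectors of the $\psi^a(\pi^nz^{-r_i})$ modulo
$\pi^n$. As $r$ runs over $\Z$, these vectors span
$\psi^a(\pi^nA^+)/\pi^nA^+$, which has index $p^{\sum e_j}$ in
$A^+/\pi^nA^+$. By Nakayama's lemma, some $n$ of them form a basis.
\end{proof}

For fixed $q$, this exponent is asymptotically $\lambda$ times the one
obtained by applying (\ref{wan1}) to each column.

For negative powers of $\pi$ we use a known description of $\psi$ as a
dilation of functions; compare \cite{Co} and \cite{Fu}. For
$G=\sum G_i\pi^i\in A^+$, put
$$G^\flat(x)=\sum_{i<n}G_i\binom x{n-1-i}.$$
The map $G\mapsto G^\flat$ is an isomorphism of $A^+/\pi^nA^+$ onto $M$.
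For $l\in\Z$, the value $G^\flat(l)$ is the coefficient of $\pi^{n-1}$ in
$Gz^l$. It is also equal to $\langle G,\binom{x+l}{n-1}\rangle$.

\begin{lemma}\label{dilate}
If $G\in A^+$ and $H=\psi^a(\Phi^nG)$, then $H^\flat(x)=G^\flat(qx+q-1)$.
Consequently, an element $H\in A^+$ lies in $\psi^a(\Phi^nA^+)$ if and
only if $H^\flat(q^{-1}\Z)\subseteq\zp$.
\end{lemma}

\begin{proof}
Both sides vanish for $G\in\pi^nA^+$, so let $G$ be a polynomial of degree
less than $n$. Then $H$ is also such a polynomial. For $l\ge0$, the number
$G^\flat(l)$ is the residue of $Gz^l/(z-1)^n$ at $z=1$, and there is no
other finite pole. So the expansion at infinity is
$$\frac G{(z-1)^n}=\sum_{l\ge0}G^\flat(l)z^{-l-1},$$
and likewise for $H$. The second rule in (\ref{rule}) defines $\psi^a$ on
Laurent series in $1/z$, and the first rule remains true. Therefore
$$H=\psi^a\Big((z^q-1)^n\sum_{l\ge0}G^\flat(l)z^{-l-1}\Big)
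=(z-1)^n\sum_{l\ge0}G^\flat(ql+q-1)z^{-l-1}.$$
This proves the formula. As $g$ runs over $M$, the polynomials $g(qx+q-1)$
are exactly those of degree less than $n$ that map $q^{-1}\Z$ into $\zp$.
Since $\psi^a(\Phi^nA^+)$ contains $\pi^nA^+$, the last assertion follows.
\end{proof}

\begin{theorem}[Exact Estimate II]\label{exact2}
Let $Q_j=\sum_{i=0}^j\Delta^{n-1-i}f_{n-1-j}(0)\,\pi^i$. Then
$$\psi^a\Big(\frac1{\pi^n}A^+\Big)
=\sum_{j=0}^{\fl{n(q-1)/q}}p^{d_j}\frac{Q_j}{\pi^n}A^+,$$
and $\pi^{-n}A^+/\psi^a(\pi^{-n}A^+)\cong\bigoplus_{j=0}^{n-1}\Z/p^{d_j}\Z$.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{match} for $F=\Phi^n$ and
$(l_j,R_j,h_j)=(d_j,Q_j,g_j)$. Let $m=n-1-j$. Since
$f_m\equiv\binom xm\pmod p$, we have $Q_j\equiv\pi^j\pmod p$. Also
$g_j\in M$, and
$$g_j\equiv\Delta^m\binom x{n-1}=\binom xj\pmod p.$$

As $f_m$ vanishes at $0,\dots,m-1$, we have $Q_j^\flat=f_m$. By Lemma
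\ref{small}, $p^{d_j}f_m$ maps $q^{-1}\Z$ into $\zp$. So $p^{d_j}Q_j\in I$
by Lemma \ref{dilate}.

For $H\in I$, Lemma \ref{lagrange} with $m$ in place of $j$ gives
$$\langle H,g_j\rangle=\sum_{i=0}^mb_{m,i}H^\flat(i)
=\sum_{\xi\in Z}c_\xi H^\flat(\xi).$$
All these values of $H^\flat$ lie in $\zp$ by Lemma \ref{dilate}. The
first sum therefore has order at least $0$, and the second has order at
least $-\delta_m$. Hence $\sigma(g_j)\ge d_j$.
\end{proof}

The rest of Proposition \ref{match}, together with Lemma \ref{weights},
now gives the following.

\begin{corollary}[Optimal Congruence II]
Theorem \ref{t3} holds.
\end{corollary}

\begin{example}
Let $n\ge2$, and consider $G\mapsto\psi^a(\Phi^nG)$ on $A^+/\pi^nA^+$. By
Lemma \ref{dilate}, its determinant is $q^{n(n-1)/2}$. In the basis
$1,z,\dots,z^{n-1}$, its $(l,l')$ entry counts the solutions of
$l+x_1+\cdots+x_n=ql'$ in digits $0\le x_i<q$. Column $0$ has entries
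$1,0,\dots,0$. Deleting row and column $0$ leaves $q^{n-1}$ times Holte's
transition matrix \cite{Ho} for the carries in the addition of $n-1$
numbers in base $q$. So that integer matrix has elementary divisors
$p^{d_0},\dots,p^{d_{n-2}}$. For $q=3$ and $n=4$, the matrix is
$$\begin{pmatrix}10&16&1\\4&19&4\\1&16&10\end{pmatrix}.$$
Here $(\delta_3,\delta_2,\delta_1)=(-4,-2,0)$, and the elementary divisors
are indeed $81,9,1$.
\end{example}

\section{Coefficient estimates for $\psi^a$}

We return to the weights $\binom xj$. For $\rho>0$, let
$$v_\rho\Big(\sum_iG_i\pi^i\Big)=\min_i\,(v(G_i)+i\rho)$$
be the Gauss valuation on $\qp[\pi]$, extended to the field $\qp(\pi)$.
For $1\le t\le a$ we take
$$\rho=\frac1{p^{t-1}(p-1)},\qquad\tau=a-t+1+\frac1{p-1},\qquad
\theta_s=a-s+p^s\rho-\tau.$$
Since $\theta_{s+1}-\theta_s=p^{s-t+1}-1$, we have
\begin{equation}\label{theta}
\theta_{t-1}=\theta_t=0,\qquad\theta_s\ge1-\frac1p\ \ (s<t-1),\qquad
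\theta_s\ge p-1\ \ (s>t).
\end{equation}
Recall that $v(\binom qi)=a-v(i)$ for $1\le i\le q$. It follows that
$v_\rho(Y)=\tau$, and that only the terms of $Y$ of degrees $p^{t-1}$ and
$p^t$ attain this value.

\begin{lemma}\label{coef}
Let $0\le j<n$ and $m=n-1-j$. Then $\sigma(\binom xj)$ is the least order
of the coefficients of $1,\pi,\dots,\pi^{n-1}$ in $Y^m$.
\end{lemma}

\begin{proof}
Let $H=\psi^a(\Phi^nG)$. By Lemma \ref{dilate}, the coefficient of $\pi^j$
in $H$ is
$$\Delta^mH^\flat(0)=\sum_{i=0}^m(-1)^{m-i}\binom miG^\flat(qi+q-1).$$
This is the coefficient of $\pi^{n-1}$ in $Gz^{q-1}Y^m$. Let $G$ run over
$A^+$ and apply Lemma \ref{weights}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Write $\mu=\sigma(\binom xj)$. Since $Y^m$ is monic of degree $mq$, we have
$\mu=0$ if $mq<n$. Otherwise take $t$ as in the theorem, and put
$\beta=m\tau-(n-1)\rho$, so that $B=\lceil\beta\rceil$. Passing from $s$
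to $s+1$ as the value of $t$ changes $\beta$ by $(n-1)p^{-s}-m$, which is
non-negative for $s<t$. Thus $B$ is at least the bound (\ref{wan2}).

\emph{The lower bound.} Grouping the terms of $Y$ with degrees in
$[p^s,p^{s+1})$ gives $Y=\sum_{s=0}^ap^{a-s}\pi^{p^s}\eta_s$, where the
$\eta_s$ are units of $A^+$. For a tuple $l=(l_0,\dots,l_a)$ of
non-negative integers with sum $m$, let
$$D(l)=\sum_sl_sp^s,\qquad
W(l)=v\Big(\binom m{l_0\cdots l_a}\Big)+\sum_s(a-s)l_s.$$
By the multinomial theorem,
\begin{equation}\label{multi}
Y^m=\sum_lp^{W(l)}\pi^{D(l)}\eta_l
\end{equation}
with units $\eta_l\in A^+$. So $\mu\ge B^*$ by Lemma \ref{coef}. If
$D(l)<n$, then
\begin{equation}\label{defect}
W(l)\ge m\tau-\rho D(l)+\sum_sl_s\theta_s\ge\beta+\sum_sl_s\theta_s.
\end{equation}
Hence $B^*\ge B$.

\emph{The cases of equality.} Let $D_0<n$ be the least value of $D(l)$
among the tuples with $W(l)=B^*$. Suppose that only one tuple has
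$D(l)=D_0$ and $W(l)=B^*$. Then the coefficient of $\pi^{D_0}$ in
(\ref{multi}) has order exactly $B^*$, and $\mu=B^*$. For $a=1$ the tuple
is unique, since $m$ and $D(l)$ determine $l$.

If $B^*\le B+p-2$, then (\ref{defect}) gives $\sum l_s\theta_s<p-1$ for
any such tuple. By (\ref{theta}), we have $l_s=0$ for $s>t$ and $l_s<p$
for $s<t-1$. Thus $l_0,\dots,l_{t-2}$ are the lowest base $p$ digits of
$D_0$, and then $m$ and $D_0$ determine $l_{t-1}$ and $l_t$. So the tuple
is again unique.

The tuple with $l_t=\fl{(n-1-mp^{t-1})\rho}$ and $l_{t-1}=m-l_t$ has
$D(l)<n$. By Kummer's theorem, it shows that
$$B^*\le B+v\Big(\binom m{l_t}\Big)\le B+\fl{\log_pm}.$$
Hence $B^*\le B+p-2$ whenever $m<p^{p-1}$.

\emph{The upper bound.} We expand at a generic point, in the manner of
Dwork and Robba \cite{DR}. Write $F=Y^m=\sum F_i\pi^i$,
$G=\sum_{i<n}F_i\pi^i$ and $h=G/F$. Then
$$h'=R/Y^{m+1},\qquad R=YG'-mY'G.$$
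By Lemma \ref{coef}, $p^\mu$ divides $R$. So does $\pi^n$, because
$YF'=mY'F$, $\pi^n\mid F-G$ and $\pi\mid Y$. Suppose that
$\mu\ge B+\fl{\log_pm}+2a+1$. As $\tau\le a+1$, we get
$$v_\rho(\pi h')\ge\mu+(n+1)\rho-(m+1)\tau>\mu-\beta-\tau
\ge\fl{\log_p(mq)}.$$

Let $\mathcal O$ be the valuation ring of $v_\rho$, and let $X$ be a new
variable. For non-zero $H\in\qp(\pi)$, we have
\begin{equation}\label{generic}
H(\pi(1+X))/H(\pi)\in1+X\mathcal O[[X]].
\end{equation}
For polynomials this follows from the binomial theorem, and the general
case follows by division. Write $h(\pi(1+X))=h+\sum_{k\ge1}h_kX^k$.
Differentiating in $X$ and applying (\ref{generic}) to $h'$ gives
$v_\rho(kh_k)\ge v_\rho(\pi h')$. So $v_\rho(h_k)>0$ for $1\le k\le mq$. Now
$$G(\pi(1+X))-hF(\pi(1+X))=F(\pi(1+X))\sum_{k\ge1}h_kX^k.$$
The left side is a polynomial in $X$ of degree at most $mq$. By the right
side, all its coefficients have valuation greater than $v_\rho(F)=m\tau$.
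The same is then true of its coefficients as a polynomial in $1+X$. These
are $(1-h)F_i\pi^i$ for $i<n$, and $-hF_i\pi^i$ for $i\ge n$.

The two dominant terms of $Y$ show that $v_\rho(F_i\pi^i)=m\tau$ both for
$i=mp^{t-1}<n$ and for $i=mp^t\ge n$. Hence $v_\rho(1-h)>0$ and
$v_\rho(h)>0$, a contradiction.
\end{proof}

\begin{example}\label{cancel}
Let $q=4$, $n=9$ and $j=3$. Then $m=5$, $B=7$ and $B^*=8=B+p-1$. The
contributions of the tuples $(2,3,0)$ and $(4,0,1)$ cancel modulo $2^9$:
$$Y^5=2^{10}\pi^5+15\cdot2^9\pi^6+55\cdot2^9\pi^7+65\cdot2^{10}\pi^8+\cdots.$$
So $\sigma(\binom x3)=9$, and $p-2$ cannot in general be replaced by $p-1$
in Theorem \ref{t4}.
\end{example}

Finally we show that the factor $\lambda$ in (\ref{asym}) cannot be seen
in any single coefficient of $\psi^a(\pi^nA^+)$.

\begin{proposition}\label{single}
If $(j+1)q\le n$, then
$$\gamma\Big(\binom xj\Big)\le\frac{n-jq}{p^{a-1}(p-1)}+\log_pn.$$
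\end{proposition}

\begin{proof}
Let $\mu=\gamma(\binom xj)$. Since $\psi^a(\pi^nA^+)$ is an ideal, Lemma
\ref{weights} shows that it lies in $(p^\mu,\pi^{j+1})$. Therefore
$$\pi^n=\sum_{r=0}^{q-1}z^r\varphi^a\big(\psi^a(\pi^nz^{-r})\big)
\in(p^\mu,Y^{j+1}).$$
So the remainder $P$ of $\pi^n$ on division by $Y^{j+1}$ is divisible by
$p^\mu$. Its degree is less than $n$. The operator $\pi\frac d{d\pi}-n$
kills $\pi^n$, and hence $\pi P'-nP\in p^\mu Y^j\zp[\pi]$. This operator
multiplies the coefficient of $\pi^i$ by $i-n$, which has order at most
$\log_pn$ for $0\le i<n$. Take $t=a$, so that $v_\rho(Y)=q\rho$. Then
$$v_\rho(P)\ge\mu+jq\rho-\log_pn.$$
If $\zeta$ is a primitive $q$-th root of unity, then $v(\zeta-1)=\rho$ and
$P(\zeta-1)=(\zeta-1)^n$. Hence $v_\rho(P)\le n\rho$, and the result
follows.
\end{proof}

\end{document}
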